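\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\Diamond}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\mt}{{\wedge}}
\newcommand{\jn}{{\vee}}

\title{Canonicity beyond Sahlqvist:\\ the exact boundary for generalized McKinsey axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sahlqvist theory stops at implications with a box above a diamond in the antecedent and a diamond above a box in the consequent, and the failure of canonicity for the McKinsey axiom is the standard justification for stopping there. We prove a canonicity and correspondence theorem for a large class of axioms of this shape, over normal modal logics and over regular ones, whose frames have impossible worlds. The antecedents may alternate arbitrarily, and no transitivity is assumed. For instance, $\Box\D p\to\D\D\Box\Box p$ is canonical and elementary, although its logic has no axiomatization by inductive formulas. We also prove matching negative results. Together they classify all axioms $\Box^a\D^bp\to\D^c\Box^dp$ with positive exponents. Assuming $a+b\le c+d$, as we may by duality, the normal logic is canonical exactly when $\min(c,d)\ge a+b$, with one exception, namely $d=a+b<c$ and $a>b$. The canonical logics in this family are elementary. The others are not strongly complete, and their finite frames form a coNP-complete class. Finally, we prove the converse of Sahlqvist's theorem for all nontrivial reduction principles whose two sides have the same length.

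\medskip
\noindent{\em Keywords:} canonicity, correspondence theory, McKinsey axiom, modal reduction principles, regular modal logics, impossible worlds.

\noindent{\em Math. Subject Class.} 03B45, 06E25, 03C13.
\end{abstract}

\section{Introduction}

\paragraph{The limits of Sahlqvist theory.}
Sahlqvist's theorem \cite{Sa75} lets one read two properties off the shape of a modal axiom: the axiom is canonical, and its frames are defined by a first-order sentence. The theorem has been extended to inductive formulas \cite{GV06} and, by unified correspondence \cite{CGP14}, to many nonclassical logics. Palmigiano, Sourabh and Zhao \cite{PSZ} extended it to regular modal logics and Kripke's frames with impossible worlds \cite{Kr65}.

These results give sufficient conditions, and one would like to know how close they are to being necessary. The basic test case is that of \emph{reduction principles} $Mp\to Np$, where $M$ and $N$ are strings of boxes and diamonds. Such a principle is Sahlqvist unless $M$ contains $\Box\D$ and $N$ contains $\D\Box$. The simplest principles left out are thus the \emph{generalized McKinsey axioms}
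\[
\Box^a\D^bp\to\D^c\Box^dp\qquad(a,b,c,d\ge1).
\]

\paragraph{State of the art.}
The McKinsey axiom $\Box\D p\to\D\Box p$ is not elementary \cite{vB75,Go75}. Goldblatt \cite{Go91} showed that it is not canonical, answering a question of Lemmon and Scott, and Wang \cite{Wa92} showed that its logic is not strongly complete. Infinitely axiomatized extensions of it have since been used to separate notions of canonicity \cite{GH07,Ne26}. Van Benthem \cite{vB76} determined the reduction principles with a \emph{local} first-order correspondent. Besides the Sahlqvist ones, there are only some degenerate principles with sides of equal length. That result does not decide canonicity or global definability, since an axiom valid at all points can have consequences which it does not have at a single point.

On the positive side, the McKinsey axiom is canonical and elementary in the presence of transitivity \cite{Le77,vB76,Jo94}. Venema \cite{Ve01} proved that formulas expressing the additivity of a positive term are canonical. We know of no earlier example of a single reduction principle whose logic is canonical but has no Sahlqvist axiomatization.

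\paragraph{Contributions and organization.}
In Part I we prove a canonicity theorem for axioms outside the inductive class (Theorem \ref{thm:main}). Let $\gamma$ be \emph{any} formula of modal depth $m$ built from $\D p$ by $\wedge,\vee,\Box,\D$. If $c\ge m$ and $d>m$, then
\[
\gamma\to\D^c\Box^dp
\]
is canonical over Lemmon's logic E2, hence over KT, and has an explicit first-order correspondent. If all occurrences of $p$ in $\gamma$ have the same depth, seriality can replace reflexivity. The proof does not compute a minimal valuation. It shows that every set witnessing the antecedent contains a periodic point. We then treat the borderline $d=m$.

In Part II we show that an axiom which encodes the $2$-colourability of hypergraphs in a suitable way gives a logic which is neither strongly complete nor elementary, and we construct such encodings.

In Part III the two methods turn out to be exactly complementary on a class which includes all generalized McKinsey axioms (Theorem \ref{thm:class} and Corollary \ref{cor:mck}). For example, among
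\[
\Box\D p\to\D\Box p,\qquad \Box\D p\to\D\D\Box p,\qquad \Box\D p\to\D\Box\Box p,\qquad \Box\D p\to\D\D\Box\Box p,
\]
the first three are neither canonical nor elementary, and the fourth is both. Impossible worlds move the boundary: the normal logic of $\Box\D p\to\D\D\D\Box\Box p$ is canonical, while its regular logic is not even strongly complete. Theorem \ref{thm:balanced} shows that Sahlqvist's condition is necessary for nontrivial principles with sides of equal length. We do not classify all reduction principles (see Remark \ref{rem:open}).

Several ingredients have antecedents. Part I uses Esakia's lemma \cite{SV89}, and its two appeals to the axiom of choice are modelled on the arguments for the McKinsey axiom on transitive frames \cite{vB76,CZ97}. The frames of Part II elaborate Goldblatt's trellises \cite{Go91}. The idea of refuting canonicity by an inverse limit of graphs in which the chromatic number drops is due to Hodkinson and Venema \cite{HV05} (see also \cite{GH07}). For correspondence on finite frames and its connection with complexity, see \cite{BCY26}. We claim no new result about the McKinsey axiom itself.

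\section{Regular logics and reduction principles}

This section fixes notation and recalls the facts from duality theory that we need. For background, see \cite{CZ97,PSZ}.

\subsection{Frames with impossible worlds}

A \emph{regular logic} is a set of formulas containing the tautologies and $\Box p\wedge\Box q\to\Box(p\wedge q)$, and closed under modus ponens, substitution and the monotonicity rule for $\Box$. We put $\D=\neg\Box\neg$. The least regular logic is C2, and $\Lambda+\varphi$ is the least regular logic containing $\Lambda$ and $\varphi$. We use
\[
\mathrm{D2}=\mathrm{C2}+\D\top,\qquad \mathrm{E2}=\mathrm{C2}+(\Box p\to p).
\]
Adding $\Box\top$ to C2, D2 and E2 gives the normal logics K, KD and KT.

A \emph{frame} is a triple $(W,R,W_1)$ with $W_1\subseteq W$ and $R\subseteq W_1\times W$. The points of $W_1$ are \emph{normal} and the others are \emph{impossible}. We write $R^k(x)$ for the set of points reached from $x$ in exactly $k$ steps. The connectives act on subsets of $W$ by
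\[
\Box X=\{x\in W_1\mid R(x)\subseteq X\},\qquad \D X=(W\setminus W_1)\cup R^{-1}[X].
\]
Put $W_k=\Box^kW$, so that $W=W_0\supseteq W_1\supseteq W_2\supseteq\cdots$. We use the following facts without further mention.
\begin{itemize}
\item $x\in\Box^kX$ iff $x\in W_k$ and $R^k(x)\subseteq X$.
\item $x\in\D^kX$ iff $x\notin W_k$ or $R^k(x)\cap X\ne\varnothing$.
\end{itemize}
The frames for D2 are the \emph{serial} ones, in which every normal point has a successor. In a serial frame $\Box X\subseteq\D X$, and $R^k(x)\neq\varnothing$ for $x\in W_k$. The frames for E2 are those whose normal points are reflexive. A \emph{sink} is a point $w$ with $R(w)=\{w\}$. Bounded morphisms are required to preserve and reflect normality.

\subsection{Dual frames}

Let $\mathbb A$ be a Boolean algebra with an operation $\Box$ preserving binary meets. Its \emph{dual frame} consists of the ultrafilters of $\mathbb A$, where $x$ is normal iff $\Box\top\in x$, and $xRy$ iff $x$ is normal and $\{a\mid\Box a\in x\}\subseteq y$. The algebra $\mathbb A$ is isomorphic to the algebra of clopen sets of this frame. A logic $L$ is \emph{canonical} if the dual frame of every algebra validating $L$ validates $L$. The six logics above are canonical.

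The relation $R$ is dual to the normal operator $\boxdot a=\Box\top\to\Box a$, and $\Box X=W_1\cap\boxdot X$ with $W_1$ clopen. Hence the standard facts about descriptive frames apply. If $C$ is closed, so are $R[C]$, $R^{-1}[C]$ and $\Box C$. We also have the following consequence of Esakia's lemma.

\begin{lemma}[cf.\ \cite{SV89}]\label{lem:esakia}
In a dual frame, let $C$ be closed, let $O$ be open, and let $P$ range over clopen sets. For every positive formula $\varphi(p)$,
\[
\varphi(C)=\bigcap_{P\supseteq C}\varphi(P),\qquad \varphi(O)=\bigcup_{P\subseteq O}\varphi(P).
\]
\end{lemma}

\subsection{Reduction principles}

Let $M=M_1\cdots M_m$ and $N=N_1\cdots N_n$ be words over $\{\Box,\D\}$. We order the letters by $\Box<\D$, and words of equal length letterwise. If $M\le N$, then $Mp\to Np$ is a theorem of D2, and we call it \emph{trivial}. The word $M^\partial$ is obtained from $M$ by exchanging the two letters. A principle $Mp\to Np$ and its \emph{dual} $N^\partial p\to M^\partial p$ axiomatize the same logic.

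A logic $L$ is \emph{strongly complete} if every $L$-consistent set of formulas, in countably many variables, is satisfiable on a frame for $L$. Canonical logics are strongly complete. By compactness, so are the logics of elementary classes of frames.

\begin{definition}
A logic is \emph{tame} if it is canonical and its class of frames is defined by a first-order sentence. It is \emph{wild} if it is not strongly complete, no first-order sentence defines its frames even among the finite frames, and recognizing its finite frames is coNP-complete.
\end{definition}

If $L$ is tame, then so is $L+\Box\top$.

\section*{Part I: Canonicity by periodic points}

\section{The canonicity theorem}\label{sec:main}

Throughout this section, $\gamma(p)$ is a formula of modal depth $m$ built from $\D p$ by $\wedge,\vee,\Box,\D$. It is \emph{uniform} if every occurrence of $p$ lies under exactly $m$ modal operators. The base logic $\Lambda$ is E2; if $\gamma$ is uniform, it may also be D2. We fix $c,d\ge m$ and put
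\[
\rho=(\gamma\to\D^c\Box^dp),\qquad s=c+d-m.
\]
Thus $s\ge c\ge m$. The set of \emph{periodic points} of a frame is $\Per=\{v\mid v\in\Box^s\{v\}\}$. The intended correspondent of $\rho$ is
\begin{equation}\label{eq:fo}
W_c\cap\gamma(W\setminus\Per)=\varnothing.\tag{$*$}
\end{equation}
Since $\Per$ is first-order definable, the standard translation turns \eqref{eq:fo} into a first-order sentence.

\subsection{Soundness}

\begin{lemma}\label{lem:gamma}
In a frame for $\Lambda$, let $x\in W_m$ and $X\subseteq W$.
\begin{enumerate}
\item If $x\in\gamma(X)$, then $x\in\gamma(X\cap R^m(x))$.
\item If $R^{m-1}(x)\subseteq R^{-1}[X]$, then $x\in\gamma(X)$. In particular, $\Box^mX\subseteq\gamma(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an occurrence of $\D p$ in $\gamma$ lies under $i$ modal operators. Then $R^i(x)\subseteq R^{m-1}(x)$, either because $i=m-1$ or because normal points are reflexive. So the truth of $\gamma$ at $x$ depends only on the values of $p$ in $R^m(x)$, which gives (1). Under the hypothesis of (2), each such occurrence is true throughout $R^i(x)$. All points at distance less than $m$ from $x$ are normal and have successors. Induction on the construction of $\gamma$ now gives $x\in\gamma(X)$.
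\end{proof}

\begin{lemma}\label{lem:sound}
A frame for $\Lambda$ which satisfies \eqref{eq:fo} validates $\gamma\to\D^c\Box^{d+ks}p$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Outside $W_c$ the consequent is always true. Let $x\in W_c\cap\gamma(X)$. By Lemma \ref{lem:gamma}(1), monotonicity and \eqref{eq:fo}, there is $v\in X\cap R^m(x)\cap\Per$. Then $v\in\Box^{(k+1)s}X\subseteq\D^{c-m}\Box^{d+ks}X$, and so $x\in\D^c\Box^{d+ks}X$.
\end{proof}

\subsection{Large sets}

We prove correspondence and canonicity together, by working with a frame and a family $\mathcal C$ of its subsets in one of two settings.
\begin{itemize}
\item In the \emph{discrete setting}, the frame validates $\Lambda+\rho$, and $\mathcal C$ consists of all subsets.
\item In the \emph{topological setting}, the frame is dual to an algebra validating $\Lambda+\rho$, and $\mathcal C$ consists of the closed subsets.
\end{itemize}
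In both settings the frame validates $\Lambda$. The family $\mathcal C$ contains $W$ and the singletons, and is closed under intersections, $R[\cdot]$, $R^{-1}[\cdot]$ and $\Box$. Moreover,
\begin{equation}\label{eq:ax}
\gamma(C)\subseteq\D^c\Box^dC\qquad\text{for all }C\in\mathcal C.
\end{equation}
In the topological setting this follows from Lemma \ref{lem:esakia}.

\begin{definition}
A set $C\in\mathcal C$ is \emph{large} if $W_c\cap\Box^mC\ne\varnothing$. The \emph{growth property} holds if $\Box C$ is large whenever $C$ is large.
\end{definition}

Large sets are nonempty, and their supersets in $\mathcal C$ are large.

\begin{lemma}\label{lem:basic}
Let $C\in\mathcal C$ and $x\in W_c\cap\gamma(C)$. Then $R^c(x)$ meets $W_s\cap\Box^dC$, and $C$ is large. If $d>m$, then $\Box C$ is large too. In particular, the growth property holds when $d>m$.
\end{lemma}

\begin{proof}
Put $C'=C\cap R^m(x)$, so that $C'\subseteq W_{c-m}$. By Lemma \ref{lem:gamma}(1) and \eqref{eq:ax}, some $u\in R^c(x)$ lies in $\Box^dC'\subseteq W_s\cap\Box^dC$. The nonempty set $R^{d-m}(u)$ is contained in $W_c\cap\Box^mC$. If $d>m$, the nonempty set $R^{d-m-1}(u)$ is contained in $W_c\cap\Box^{m+1}C$. The last assertion follows because $\Box^mC\subseteq\gamma(C)$.
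\end{proof}

\begin{lemma}\label{lem:large}
Assume the growth property, and let $C\in\mathcal C$.
\begin{enumerate}
\item If $C$ is large, then $C\cap\Box^sC$ is large.
\item If $R^{-1}[C]$ is large, then $C$ is large.
\item If $x\in W_{2s}$, then $R^s(x)$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $n=c+d=m+s$. The set $C'=C\cap W_{c-m}$ is large. Applying the growth property $n$ times, we find $u\in\Box^{m+n}C'$. By Lemma \ref{lem:gamma}(2) and \eqref{eq:ax},
\[
u\in\gamma(R^m(u))\subseteq\D^c\Box^d(R^m(u))\subseteq\D^n(R^m(u)).
\]
As $u\in W_n$, there is a point $z\in R^m(u)\cap R^n(u)$. From $z\in R^m(u)$ we get $z\in\Box^nC=\Box^m\Box^sC$. From $z\in R^n(u)$ we get $z\in\Box^mC'=W_c\cap\Box^mC$. So $z\in W_c\cap\Box^m(C\cap\Box^sC)$.

(2) By (1), the set $R^{-1}[C]\cap W_s$ is large. So there is $u\in W_{m+s}$ with $R^m(u)\subseteq R^{-1}[C]$. Any successor $x$ of $u$ lies in $W_c$ and satisfies $R^{m-1}(x)\subseteq R^{-1}[C]$. Hence $x\in\gamma(C)$, and Lemma \ref{lem:basic} applies.

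(3) Every point of $R^{s-m}(x)$ lies in $W_c\cap\Box^m(R^s(x))$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Assume the growth property. Every minimal large set has the form $\{v\}$ with $v\in\Per$.
\end{lemma}

\begin{proof}
Let $C$ be minimal. By Lemma \ref{lem:large}(1), $C\subseteq\Box^sC$, and hence $C\subseteq W_{2s}$. For $x\in C$, the set $R^s(x)$ is therefore a large subset of $C$, and so equals $C$. Fix $v\in C$. Then $C\subseteq R^{-s}[\{v\}]$, and $s$ applications of Lemma \ref{lem:large}(2) show that $\{v\}$ is large. So $C=\{v\}$ and $v\in\Box^s\{v\}$.
\end{proof}

\begin{lemma}\label{lem:zorn}
In the topological setting, every large set contains a minimal large set.
\end{lemma}

\begin{proof}
Let $(C_i)$ be a nonempty chain of large sets. The sets $W_c\cap\Box^mC_i$ form a chain of nonempty closed sets. By compactness their intersection, which is $W_c\cap\Box^m\bigcap_iC_i$, is nonempty. Now apply Zorn's lemma.
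\end{proof}

In the discrete setting, a cardinality argument takes the place of compactness.

\begin{prop}\label{prop:key}
In either setting, the growth property implies \eqref{eq:fo}.
\end{prop}

\begin{proof}
Suppose that $x\in W_c\cap\gamma(W\setminus\Per)$.

In the topological setting, $W\setminus\Per$ is the union of the sets $P\setminus\Box^sP$ with $P$ clopen, and so it is open. By Lemma \ref{lem:esakia}, $x\in\gamma(P)$ for some clopen $P$ disjoint from $\Per$. Then $P$ is large by Lemma \ref{lem:basic}. This contradicts Lemmas \ref{lem:minimal} and \ref{lem:zorn}.

In the discrete setting, $W\setminus\Per$ is large by Lemma \ref{lem:basic}. Choose a large subset $C$ of it of least cardinality $\lambda$. By Lemma \ref{lem:minimal}, $\lambda$ is infinite. By Lemma \ref{lem:large}(1), the set
\[
Y=C\cap\Box^sC\cap\Box^{2s}C\cap\Box^{3s}C
\]
is large. Enumerate it as $\{y_\xi\mid\xi<\lambda\}$. If $y\in Y\cup R^s[Y]$, then $y\in W_{2s}\cap\Box^sC$. So $R^s(y)$ is a large subset of $C$, and has cardinality $\lambda$. We can therefore choose, by recursion on $\xi<\lambda$,
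\[
a_\xi\in R^s(y_\xi)\setminus\{b_\eta\mid\eta<\xi\},\qquad
b_\xi\in R^s(a_\xi)\setminus\{a_\eta\mid\eta\le\xi\}.
\]
Let $A=\{a_\xi\mid\xi<\lambda\}$. Since $Y\subseteq R^{-s}[A]$, the set $A$ is large by Lemma \ref{lem:large}(2). But no $b_\xi$ belongs to $A$, so $A\cap\Box^sA=\varnothing$. This contradicts Lemma \ref{lem:large}(1).
\end{proof}

\subsection{Canonicity and correspondence}

\begin{theorem}\label{thm:main}
Let $\gamma$ be a formula of modal depth $m$ built from $\D p$ by $\wedge,\vee,\Box,\D$, and let $c\ge m$ and $d>m$. Let $\Lambda$ be $\mathrm{E2}$ or $\mathrm{KT}$, or, if $\gamma$ is uniform, also $\mathrm{D2}$ or $\mathrm{KD}$. Then
\[
\Lambda+(\gamma\to\D^c\Box^dp)
\]
is canonical, and its frames are exactly the frames for $\Lambda$ which satisfy \eqref{eq:fo}.
\end{theorem}

\begin{proof}
It suffices to treat E2 and D2. By Lemma \ref{lem:basic} and Proposition \ref{prop:key}, condition \eqref{eq:fo} holds in every frame for the logic and in the dual frame of every algebra for it. By Lemma \ref{lem:sound}, condition \eqref{eq:fo} makes the axiom valid.
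\end{proof}

\section{The borderline case, and comparison with inductive formulas}

\subsection{The case $d=m$}

When $d=m$, Lemma \ref{lem:basic} no longer gives the growth property. For reduction principles, the property then depends on the positions of the boxes in the antecedent.

\begin{definition}\label{def:gap}
Let $M$ be a word of length $m$ and let $c>m$. Put $I=\{i\mid M_i=\Box\}$ and $J=I\cup\{m+1,\dots,c\}$. A \emph{$c$-gap} of $M$ is a number $g\in\{1,\dots,m-1\}$ such that $i+g\notin J$ for all $i\in I$.
\end{definition}

\begin{prop}\label{prop:border}
Let $M$ have length $m$ and end in $\D$, and let $\rho$ be $Mp\to\D^c\Box^mp$.
\begin{enumerate}
\item If $c=m$, then $\mathrm{D2}+\rho$ is tame.
\item If $c>m$ and $M$ has a $c$-gap, then $\mathrm{KD}+\rho$ is tame.
\end{enumerate}
In both cases $\rho$ corresponds to \eqref{eq:fo} on the frames of the base logic.
\end{prop}

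\begin{proof}
We use Section \ref{sec:main} with $\gamma=Mp$ and $s=c$. We first prove the growth property in the topological setting. By Lemma \ref{lem:zorn}, it suffices to show that $\Box C$ is large when $C$ is a minimal large set.

Choose $u_0\in W_c\cap\Box^mC$. By Lemma \ref{lem:basic} there is a path $u_0Ru_1R\cdots Ru_c$ with $u_c\in\Box^mC$. Note that $u_m\in C$. We claim that
\begin{equation}\label{eq:force}
u_0\in M^\partial\{u_m\}.
\end{equation}
Otherwise $u_0\in M(W\setminus\{u_m\})$, so $u_0\in MP$ for a clopen $P$ omitting $u_m$. Then $u_0\in M(P\cap C)$ by Lemma \ref{lem:gamma}(1). So $P\cap C$ is large, contradicting minimality.

In case (1), \eqref{eq:force} gives $u_0\in\D^{m-1}\Box\{u_c\}$. Hence $\Box\{u_c\}$ is nonempty. It is contained in $\Box^{m+1}C\subseteq W_c$, so $\Box C$ is large.

In case (2) all points are normal, so it suffices to show that $\Box^kC\neq\varnothing$ for some $k>m$. Let $g$ be a $c$-gap. For $i\le m-g$, the letters $M_i$ and $M_{i+g}$ are not both boxes, so $M_{i+g}^\partial\le M_i$. By \eqref{eq:force} there is thus a point
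\[
x\in M^\partial_{g+1}\cdots M^\partial_m\{u_m\}\subseteq M_1\cdots M_{m-g}\{u_m\}.
\]
The definition of a gap also gives $M_i=\D$ for $m-g<i\le\min(m,c-g)$.

Suppose first that $c-g\le m$. Then $x\in M_1\cdots M_{c-g}\{u_c\}\subseteq M(R^{m-c+g}(u_c))$. So $R^{m-c+g}(u_c)$ is large. It is contained in $\Box^{c-g}C$, and hence $\Box^{m+c-g}C\ne\varnothing$.

Suppose next that $c-g>m$. Then $x\in M\{u_{m+g}\}$, so $\{u_{m+g}\}$ is large. If $\{v\}$ is large and $vRv'$, then $\{v'\}$ is large, because $\varnothing\ne\Box^{m-1}\{v\}\subseteq M\{v'\}$. So $\{u_c\}$ is large, and hence $\Box^{2m}C\ne\varnothing$.

This proves the growth property in the topological setting. By Proposition \ref{prop:key} and Lemma \ref{lem:sound}, the logic is canonical. Moreover, the dual frame of its Lindenbaum algebra validates $Mp\to\D^c\Box^{m+s}p$, which is therefore a theorem of the logic. Largeness does not depend on $d$. So Lemma \ref{lem:basic}, applied to this theorem, gives the growth property in the discrete setting as well. Proposition \ref{prop:key} and Lemma \ref{lem:sound}, applied to $\rho$, complete the proof.
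\end{proof}

For example, the frames for $\mathrm K+(\Box\D p\to\D\D\Box\Box p)$ are defined by
\[
\forall x\,\exists y\,\bigl(xRy\wedge\forall v\,(yRv\to R^2(v)=\{v\})\bigr).
\]

\subsection{The new logics are not inductive}

We recall the shape of inductive formulas in the basic language \cite{GV06}. \emph{Box-formulas} are generated by $\delta::=p\mid\Box\delta\mid\pi\to\delta$, where $\pi$ is positive. Up to replacing some variables by their negations, the negation of an inductive formula is equivalent to a formula built by $\wedge,\vee,\D$ from box-formulas and negated positive formulas. There is also an acyclicity condition, which we do not need. Sahlqvist formulas are a special case. The next argument is of the kind known for S4.1 (cf.\ \cite{CZ97}).

\begin{prop}\label{prop:notind}
Let $L$ be one of the logics in Theorem \ref{thm:main} or Proposition \ref{prop:border}, and suppose that every occurrence of $p$ in the antecedent is in the scope of a box. Then no set of inductive formulas axiomatizes $L$ or defines its class of frames.
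\end{prop}

\begin{proof}
Let $F$ be $\{0,1\}$ with the universal relation. Let $G$ be obtained from $F$ by adding a sink $w$ seen by both points. Both frames are normal and reflexive. In $F$ we have $\Per=\varnothing$, so \eqref{eq:fo} fails. In $G$ we have $\Per=\{w\}$. If $p$ is false at $w$, every subformula of $\gamma$ beginning with a box is false throughout $G$, and hence so is $\gamma$. Thus $G$ validates $L$ and $F$ does not. It remains to show that every inductive formula refuted in $F$ is refuted in $G$.

For $X\subseteq F$, put $X'=G$ if $X=F$, and $X'=X$ otherwise. This map preserves intersections, and satisfies $\Box(X')=(\Box X)'$ and $\D(X')\subseteq(\D X)'$. Given a valuation $V$ on $F$, define $V'(p)=V(p)'$. Induction gives $V'(\pi)\subseteq V(\pi)'$ for positive $\pi$. A second induction gives $V(\delta)'\subseteq V'(\delta)$ for box-formulas $\delta$, where the step for implication is
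\[
V(\pi\to\delta)'\cap V'(\pi)\subseteq\bigl(V(\pi\to\delta)\cap V(\pi)\bigr)'\subseteq V(\delta)'\subseteq V'(\delta).
\]
So box-formulas and negated positive formulas true at a point of $(F,V)$ remain true at that point of $(G,V')$. This property is preserved by $\wedge$, $\vee$ and $\D$.
\end{proof}

\section*{Part II: Non-canonicity by colourings}

\section{Templates}

This section reduces wildness to the construction of a single finite frame.

A \emph{hypergraph} $\Gamma$ consists of a nonempty set of vertices and a family of nonempty sets of vertices, called edges, which covers it. A \emph{$2$-colouring} assigns $0$ or $1$ to each vertex so that both colours occur in every edge. Deciding whether a finite hypergraph has a $2$-colouring is NP-complete \cite{Lo73}.

\begin{definition}
A \emph{template} $T$ is a finite serial frame whose points, called \emph{nodes}, each have one of the sorts $*$, $\sE$, $\sV$. It has a distinguished $*$-node, the \emph{root}, and no arrow leads from a $*$-node to a $\sV$-node.

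The frame $T[\Gamma]$ consists of the pairs $(t,a)$, where $a$ is the symbol $*$, an edge of $\Gamma$ or a vertex of $\Gamma$, according to the sort of the node $t$. The point $(t,a)$ is normal iff $t$ is. We put $(t,a)R(t',a')$ iff $t\to t'$ in $T$ and one of the following holds:
\begin{itemize}
\item one of $t,t'$ has sort $*$;
\item $t$ and $t'$ have the same sort, and $a=a'$;
\item one of $a,a'$ is an edge and the other is a vertex of that edge.
\end{itemize}
We identify a $*$-node with the unique point above it. The template $T$ is a \emph{test} for a formula $\rho$ if, for every $\Gamma$, the formula $\rho$ is valid at all points of $T[\Gamma]$ other than the root, and is refutable at the root iff $\Gamma$ is $2$-colourable.
\end{definition}

\begin{theorem}\label{thm:test}
If $\rho$ has a test, then $\mathrm{C2}+\rho$ and $\mathrm{D2}+\rho$ are wild. If it has a test without impossible nodes, then $\mathrm K+\rho$ and $\mathrm{KD}+\rho$ are wild too.
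\end{theorem}

\begin{proof}
Let $T$ be the test and $L$ the logic. Then $T[\Gamma]$ validates $L$ iff $\Gamma$ is not $2$-colourable. So recognizing the finite frames for $L$ is coNP-hard, and it is clearly in coNP. If $\Gamma$ is the cycle of length $k\geq 3$, then $T[\Gamma]$ is first-order interpretable in the directed $k$-cycle, uniformly in $k$, and validates $L$ iff $k$ is odd. The parity of a cycle is not first-order definable, so neither is the class of finite frames for $L$.

It remains to refute strong completeness. For $k\ge1$ let $\Gamma_k$ be the graph on $\mathbb Z/3^k\mathbb Z$ with edges $\{i,i+1\}$, and let $\Gamma_\infty$ be defined in the same way on the $3$-adic integers. Put $F_k=T[\Gamma_k]$. The frames $F_k$ with $k$ finite validate $L$. Reduction modulo $3^k$ gives bounded morphisms $F_{k+1}\to F_k$, and their inverse limit is $F_\infty$.

Take a variable $q^k_a$ for each finite $k$ and each $a\in F_k$. Let $\Delta_k$ be the conjunction of a formula saying that exactly one $q^k_a$ is true, and of the formulas
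\begin{align*}
&q^k_a\to q^{k-1}_{\bar a}&&\text{if $k>1$ and $\bar a$ is the image of $a$ in $F_{k-1}$},\\
&q^k_a\to\neg\Box\top&&\text{if $a$ is impossible},\\
&q^k_a\to\Box\bigvee_{b\in R(a)}q^k_b\ \wedge\bigwedge_{b\in R(a)}\D q^k_b&&\text{if $a$ is normal}.
\end{align*}
Let $\Sigma=\{q^1_{\mathrm{root}}\}\cup\{\boxdot^l\Delta_k\mid l\ge0,\ k\ge1\}$. Every finite subset of $\Sigma$ holds at the root of $F_k$ for large $k$, when each $q^j_a$ with $j\le k$ denotes the preimage of $a$. So $\Sigma$ is $L$-consistent.

Suppose that $\Sigma$ holds at a point $x_0$ of some model, and let $G$ be the subframe generated by $x_0$. The variables $q^k_a$ define compatible bounded morphisms $f_k\colon G\to F_k$. These give a map $f\colon G\to F_\infty$ which preserves $R$, preserves and reflects normality, and sends $x_0$ to the root.

The graph $\Gamma_\infty$ is a disjoint union of two-way infinite paths, so it has a $2$-colouring. Let $\Gamma_0$ be the graph consisting of the single edge $\{0,1\}$. The colouring induces an $R$-preserving map $\chi\colon F_\infty\to T[\Gamma_0]$. We claim that $\chi f$ is a bounded morphism. Only the back condition needs proof. Let $f(x)$ lie above the node $t$, and let $t\to t'$.
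\begin{itemize}
\item If $t'$ is not a $\sV$-node, then $T[\Gamma_0]$ has only one point above $t'$. Since $f_1$ is a bounded morphism, some successor of $x$ is sent to that point.
\item If $t'$ is a $\sV$-node, then $t$ is not a $*$-node. So $f(x)$ has either one successor above $t'$, or two, given by the ends of an edge. Two such successors have different images in $F_1$. By the back condition for $f_1$, each successor of $f(x)$ above $t'$ therefore equals $f(y)$ for some $y\in R(x)$. Finally, $\chi$ maps these successors onto the successors of $\chi f(x)$ above $t'$.
\end{itemize}
This proves the claim. As $\rho$ is refutable at the root of $T[\Gamma_0]$, it is refutable at $x_0$. So $\Sigma$ is not satisfiable on any frame for $L$.
\end{proof}

\section{Constructing tests}

For $1\le i<j\le l$, an \emph{$(i,j,l)$-path} is a path $t_0\to\cdots\to t_l$ from the root of a template, in which $t_k$ has sort $*$ for $k<i$, sort $\sE$ for $i\le k<j$, and sort $\sV$ for $k\ge j$. We call $k$ the \emph{level} of $t_k$. Along such a path in $T[\Gamma]$, step $i$ chooses an edge, step $j$ chooses a vertex of that edge, and the other steps involve no choice. Nodes are normal unless stated otherwise.

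Given a valuation on $T[\Gamma]$, we write $z_v$ for the truth value of $p$ at $(z,v)$, and we use the name of a $*$-node for the truth value of $p$ there. With $e$ ranging over the edges, put
\[
\alpha=\bigwedge_e\bigvee_{v\in e}z_v,\qquad \beta=\bigvee_e\bigwedge_{v\in e}z_v.
\]
Then $\alpha\wedge\neg\beta$ is satisfiable iff $\Gamma$ is $2$-colourable. The \emph{root values} are the truth values of $Mp$ and $Np$ at the root.

The \emph{tail} is a path of $*$-nodes $y_1\to\cdots\to y_m\to w$ with a loop at $w$. We put $y_i=w$ for $i>m$. Since $m\le n$ in all that follows, both $Mp$ and $Np$ have the value $w$ at every point of the tail.

\subsection{Principles of McKinsey type}

In this subsection $\rho$ is $Mp\to Np$, with $m\le n$. The word $M$ begins with $\Box$ and has its first $\D$ at position $j$. The word $N$ begins with $\D$ and ends with $\Box$.

\begin{lemma}\label{lem:early}
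If $\rho$ is nontrivial and $N$ does not begin with $\D^m$, then $\rho$ has a test without impossible nodes.
\end{lemma}

\begin{proof}
Observe first that if $M_1\cdots M_l\le N_1\cdots N_l$ and $R^l(x)$ consists of sinks, then $\rho$ is valid at $x$.

Suppose that $M_k=\D$ and $N_k=\Box$ for some $k$, and take the least such $k$. Use a $(1,k,k)$-path ending in a node $z$ with a loop. The root values are $\alpha$ and $\beta$. At all other points the observation applies with $l=k-1$.

Otherwise $M\le N_1\cdots N_m$, and $m<n$ by nontriviality. Let $i\le m$ be the position of the first $\Box$ in $N$. Then $M_i=N_i=\Box$ and $M_j=N_j=\D$. Take a $(1,j,m)$-path ending in a node $z$ with a loop. Add a second path, specified below, which shares with the first exactly the nodes of level less than $\min(i,j)$ and the last node $z$.

If $i<j$, the second path is a $(1,i,m+1)$-path. Writing $z'$ for its node of level $m$, the root values are $\alpha\wedge\bigwedge_vz'_v$ and $\beta$.

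If $j<i$, the second path is a $(1,i,m)$-path. We also add the tail, and an arrow to $y_i$ from the node of level $i-1$ on the first path. The root values are
\[
\bigwedge_e\Bigl(\bigvee_{v\in e}(z_v\wedge y_m)\vee\bigwedge_{v\in e}z_v\Bigr)
\quad\text{and}\quad
\bigvee_e\Bigl(\bigvee_{v\in e}(z_v\wedge w)\vee\bigwedge_{v\in e}z_v\Bigr).
\]
The first is at most $\alpha$ and the second is at least $\beta$, with equality when $y_m$ is true and $w$ is false.

In both cases $\rho$ is refutable at the root iff $\alpha\wedge\neg\beta$ is satisfiable. At all other points the observation applies with $l=m$.
\end{proof}

\begin{lemma}\label{lem:cluster}
If $N$ begins with $\D^m$ and $M$ ends with $\Box$, then $\rho$ has a test without impossible nodes.
\end{lemma}

\begin{proof}
Take two $(1,j,m)$-paths sharing only the root. Let their last nodes be $z$ and $z'$, and add all four arrows among these two nodes. In $T[\Gamma]$, each vertex $v$ gives a final cluster $\{(z,v),(z',v)\}$. The root values are
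\[
\alpha\wedge\bigwedge_e\bigvee_{v\in e}z'_v\quad\text{and}\quad\bigvee_v(z_v\wedge z'_v).
\]
So $\rho$ is refutable at the root iff there are two disjoint sets of vertices each meeting every edge, that is, iff $\Gamma$ is $2$-colourable.

If $x$ is not the root, $R^{m-1}(x)$ lies within the final clusters. If $Mp$ holds at $x$, so does $\D^{m-1}\Box p$. Then $p$ holds throughout a cluster meeting $R^{m-1}(x)$, and so $Np$ holds at $x$.
\end{proof}

The next two lemmas use the following remark about templates without impossible nodes.
\begin{equation}\label{eq:safe}
\text{If $N$ begins with $\D^m$ and $w$ is a sink, then $\rho$ is valid at every $x\in M^\partial\{w\}$.}
\end{equation}
Indeed, if $Mp$ holds at such an $x$, then $p$ holds at $w$. Since $w\in R^m(x)$, the formula $Np$ holds at $x$.

\begin{lemma}\label{lem:short}
If $N=\D^c\Box^d$ with $d<m\le c$, then $\rho$ has a test without impossible nodes.
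\end{lemma}

\begin{proof}
Take a $(1,j,m)$-path and a $(1,c+1,n)$-path sharing only the root and the last node $z$. Add the tail and an arrow $z\to w$. For $1\le l<c$, add an arrow to $y_{l+1}$ from the node of level $l$ on the second path.

At the root, $Np$ has the value $\beta\vee w$. The value of $Mp$ is at most $\alpha$. It equals $\alpha$ if $p$ is true at $y_m$ and at all points above the node of level $m$ on the second path, and these nodes differ from $z$ and $w$. So $\rho$ is refutable at the root iff $\alpha\wedge\neg\beta$ is satisfiable.

A point of level $l$ on the second path, with $1\le l<c$, sees $y_{l+1}$. It therefore lies in $\D\Box^{m-1}\{w\}\subseteq M^\partial\{w\}$. Every remaining point $x$ other than the root satisfies $R^m(x)=\{w\}$, because $d<m$. So \eqref{eq:safe} applies at all points other than the root.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $N=\D^c\Box^m$ with $c>m$. Then $\rho$ has a test. If $M$ has no $c$-gap, then $\rho$ has a test without impossible nodes.
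\end{lemma}

\begin{proof}
Begin with a $(1,j,m)$-path $t_0\to\cdots\to t_m=z$, and continue it by
\[
z\to t_{m+1}\to\cdots\to t_c\to\cdots\to t_{c+m-1}\to z.
\]
Here $t_c$ has sort $\sE$ and the other new nodes have sort $\sV$. A point above $t_l$ has \emph{phase} $l\bmod c$. The points of phase $0$ are the root and the points $u_e=(t_c,e)$. Note that $u_e\in R^c(u_e)$. So $\rho$ is valid at $u_e$ provided $Mp$ and $\Box^mp$ always have the same value there.

For the first assertion, add an impossible $*$-node $\iota$ and an arrow $t_{c-1}\to\iota$. At $u_e$, both $Mp$ and $\Box^mp$ have the value $\bigwedge_{v\in e}z_v$. At $\iota$ both are false. The root values are $\alpha$ and $\beta$. A point of phase $g\ge1$ reaches $\iota$ in $c-g<c$ steps, so $Np$ is true there under every valuation. Thus we have a test.

For the second assertion, let $I$ and $J$ be as in Definition \ref{def:gap}. In place of $\iota$, add the tail and, for every $i\in J$, an arrow to $y_i$ from each node of phase $i-1$. Paths of length $m$ from $u_e$ branch only at steps in $I$, and $1\in I$. So both $Mp$ and $\Box^mp$ have the value $y_m\wedge\bigwedge_{v\in e}z_v$ at $u_e$. The root values are $y_m\wedge\alpha$ and $w\vee(y_m\wedge\beta)$, so the condition on the root holds.

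Finally, let $x$ have phase $g\ge1$. There is $i\in I$ with $i+g\in J$: if $g\ge m$ take $i=1$, and if $g<m$ use the fact that $g$ is not a gap. Every point of $R^{i-1}(x)$ either has phase $g+i-1$ or is $y_{g+i-1}$. In either case it sees $y_{g+i}$, and $R^{m-i}(y_{g+i})=\{w\}$. Hence $x\in\Box^{i-1}\D\Box^{m-i}\{w\}\subseteq M^\partial\{w\}$, and \eqref{eq:safe} applies.
\end{proof}

\subsection{Principles with sides of equal length}

Here we make no assumption on the first or last letters of $M$ and $N$.

\begin{lemma}\label{lem:balanced}
Let $Mp\to Np$ be nontrivial, with $m=n$. If $M$ contains $\Box\D$ and $N$ contains $\D\Box$, then the principle has a test without impossible nodes.
\end{lemma}

\begin{proof}
Give position $i$ the \emph{type} $\mt$, $\jn$, $\up$ or $\dn$ according as $(M_i,N_i)$ is $(\Box,\Box)$, $(\D,\D)$, $(\Box,\D)$ or $(\D,\Box)$. Passing to the dual principle exchanges $\mt$ and $\jn$ and fixes the other two types. We claim that, up to duality, the word of types contains one of the six patterns in Table \ref{tab:tests} as a subsequence.

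By nontriviality $\dn$ occurs. Consider its last occurrence.
\begin{itemize}
\item If $\up$ precedes it, we get $\up\dn$.
\item If both $\mt$ and $\jn$ precede it, we get $\mt\jn\dn$ or its dual.
\item If $\mt$ precedes it but $\up$ and $\jn$ do not, then the factor $\D\Box$ of $N$ comes after it. We get $\mt\dn\jn\mt$ or $\mt\dn\up\mt$. The case with $\mt$ and $\jn$ exchanged is dual.
\item If no type other than $\dn$ precedes it, then the factors $\Box\D$ of $M$ and $\D\Box$ of $N$ both come after it. So both $\mt$ and $\jn$ occur after it. If the part after it has $\mt\jn\mt$ or $\jn\mt\jn$ as a subsequence, we get $\dn\mt\jn\mt$ or its dual. If not, then up to duality every $\jn$ precedes every $\mt$. The factor $\Box\D$ of $M$ then has type $\up\jn$, and we get $\dn\up\jn\mt$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
Pattern & Branches & Root value of $Mp$ & Root value of $Np$\\
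\hline
$\up\dn$ & $\sE\sV$ & $\alpha$ & $\beta$\\
$\mt\jn\dn$ & $\sE\sV\sV,\ \ {*}\sE\sV$ & $\alpha$ & $\alpha\wedge\beta$\\
$\mt\dn\jn\mt$ & $\sE\sE\sV\sV,\ \ \sE'\sE\sV\sV,\ \ \sE'{*}\sE\sV$ & $\alpha$ & $\alpha\wedge\beta$\\
$\mt\dn\up\mt$ & $\sE\sV\sV\sV,\ \ \sE\sV{*}{*},\ \ {*}{*}\sE\sV,\ \ {*}{*}'{*}{*}$ & $\alpha\wedge q$ & $\beta\wedge q$\\
$\dn\mt\jn\mt$ & ${*}\sE\sV\sV,\ \ {*}'\sE\sV\sV,\ \ {*}'{*}\sE\sV$ & $\alpha$ & $\alpha\wedge\beta$\\
$\dn\up\jn\mt$ & ${*}\sE\sV\sV,\ \ {*}'{*}\sE\sV$ & $\alpha\vee\beta$ & $\beta$\\
\hline
\end{tabular}
\caption{Tests for principles with sides of equal length.}\label{tab:tests}
\end{table}

Choose positions at which the pattern occurs. For each branch $\sigma_1\cdots\sigma_r$ in its row, take a path of length $m$ from the root. Its node of level $l$ is named $(l,\sigma_1\cdots\sigma_k)$, where $k$ is the number of chosen positions which are at most $l$. This node has sort $\sigma_k$, or sort $*$ if $k=0$. Primes only serve to distinguish names. Identify nodes with the same name. Then merge all $\sV$-nodes of level $m$ into a node $z$, and all $*$-nodes of level $m$, if there are any, into a node $q$. Let $z$ and $q$ see a new sink $w$ of sort $*$.

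Every point $x$ other than the root has $R^m(x)=\{w\}$, so the principle is valid there. Paths from the root branch only at the chosen positions, so the root values depend only on the pattern. In the third row they are
\[
\alpha\wedge\bigwedge_e\Bigl(\bigvee_{v\in e}z_v\vee\beta\Bigr)=\alpha
\quad\text{and}\quad
\alpha\wedge\bigwedge_e\Bigl(\Bigl(\bigvee_{v\in e}z_v\Bigr)\wedge\beta\Bigr)=\alpha\wedge\beta.
\]
For the remaining rows, put $\mu=\bigwedge_vz_v$ and $\nu=\bigvee_vz_v$, so that $\mu\le\alpha,\beta\le\nu$. The root values in the first, second, fourth, fifth and sixth rows are, in order,
\begin{gather*}
(\alpha,\ \beta),\qquad(\alpha\wedge\nu,\ \alpha\wedge\beta),\qquad
\bigl(\alpha\wedge q\wedge(\mu\vee q),\ (\mu\vee q)\wedge\beta\wedge q\bigr),\\
\bigl(\alpha\vee(\alpha\wedge\beta),\ \alpha\wedge(\alpha\wedge\beta)\bigr),\qquad
(\alpha\vee\beta,\ \nu\wedge\beta).
\end{gather*}
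These simplify to the entries of the table. In every row, the principle is refutable at the root iff $\alpha\wedge\neg\beta$ is satisfiable.
\end{proof}

\section*{Part III: Classification of reduction principles}

\section{The dichotomy theorems}

We now combine Parts I and II.

\subsection{Generalized McKinsey axioms}

\begin{theorem}\label{thm:class}
Let $\rho=(Mp\to Np)$ be nontrivial, with $m\le n$. Suppose that $M$ begins with $\Box$ and contains $\D$, and that $N$ begins with $\D$.
\begin{enumerate}
\item Suppose that $N=\D^c\Box^d$ with $c,d\ge1$, or that $N$ ends with $\Box^{m+1}$. Then $\mathrm K+\rho$ is tame if the following three conditions hold, and wild otherwise:
\begin{enumerate}
\item $M$ ends with $\D$;
\item $N$ begins with $\D^m$ and ends with $\Box^m$;
\item if $N=\D^c\Box^m$ with $c>m$, then $M$ has a $c$-gap.
\end{enumerate}
\item Suppose that $N=\D^c\Box^d$ with $c,d\ge1$. Then $\mathrm{C2}+\rho$ is tame if {\rm(a)} and {\rm(b)} hold and it is not the case that $d=m<c$. Otherwise it is wild.
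\end{enumerate}
None of these logics is axiomatizable by inductive formulas.
\end{theorem}

\begin{proof}
If $N$ does not begin with $\D^m$, Lemma \ref{lem:early} provides a test. If it does and (a) fails, Lemma \ref{lem:cluster} provides one. If $N$ begins with $\D^m$ but does not end with $\Box^m$, then $N=\D^c\Box^d$ with $d<m\le c$, and Lemma \ref{lem:short} applies. The remaining cases claimed to be wild are covered by Lemma \ref{lem:cycle}. In each case Theorem \ref{thm:test} gives wildness.

For the tame cases, note that $\Box\bot\to M\bot$ and $N\bot\to\D\top$ are theorems of C2. Since $\Box\bot$ is equivalent to $\neg\D\top$, it follows that $\mathrm{C2}+\rho$ contains D2. Theorem \ref{thm:main} and Proposition \ref{prop:border} now cover all tame cases with $N=\D^c\Box^d$.

It remains to consider $\mathrm K+\rho$ when (a) holds and $N$ begins with $\D^m$ and ends with $\Box^{m+1}$. Then $\D^m\Box^{n-m}\le N\le\D^{n-m-1}\Box^{m+1}$, and so
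\[
\mathrm{KD}+(Mp\to\D^{n-m-1}\Box^{m+1}p)\ \subseteq\ \mathrm K+\rho\ \subseteq\ \mathrm{KD}+(Mp\to\D^m\Box^{n-m}p).
\]
By Theorem \ref{thm:main}, both outer logics are determined by the normal serial frames with $M(W\setminus\Per)=\varnothing$, where $s=n-m$. Hence all three logics coincide, and are tame.

The last assertion follows from Proposition \ref{prop:notind} in the tame cases, and from the canonicity of inductive formulas \cite{GV06,PSZ} in the wild ones.
\end{proof}

Passing to the dual of $\Box^a\D^bp\to\D^c\Box^dp$ exchanges $(a,b)$ with $(c,d)$. So the next result covers every generalized McKinsey axiom.

\begin{cor}\label{cor:mck}
Let $\rho$ be $\Box^a\D^bp\to\D^c\Box^dp$, where $a,b,c,d\ge1$ and $m=a+b\le c+d$. The normal and the regular logic of $\rho$ are classified as follows.
\begin{center}\upshape
\begin{tabular}{|l|c|c|}
\hline
Exponents & $\mathrm K+\rho$ & $\mathrm{C2}+\rho$\\
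\hline
$c<m$ or $d<m$ & wild & wild\\
$c\ge m$ and $d>m$ & tame & tame\\
$c=d=m$ & tame & tame\\
$c>m$, $d=m$ and $a\le b$ & tame & wild\\
$c>m$, $d=m$ and $a>b$ & wild & wild\\
\hline
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
The principle is nontrivial, because its antecedent ends with $\D$ and its consequent with $\Box$. By Theorem \ref{thm:class}, it remains to find the $c$-gaps of $\Box^a\D^b$ for $c>m$. A number $g\in\{1,\dots,m-1\}$ is a gap iff $\{g+1,\dots,g+a\}$ avoids both $\{1,\dots,a\}$ and $\{m+1,\dots,c\}$. This means that $a\le g\le b$.
\end{proof}

\subsection{A converse of Sahlqvist's theorem}

The new canonical principles all have sides of different lengths. The last theorem shows that this is unavoidable.

\begin{theorem}\label{thm:balanced}
Let $\rho=(Mp\to Np)$ be nontrivial, with $M$ and $N$ of equal length, and let $\Lambda$ be $\mathrm{C2}$, $\mathrm{D2}$, $\mathrm K$ or $\mathrm{KD}$. If $\rho$ is Sahlqvist, that is, if $M$ has the form $\D^i\Box^j$ or $N$ has the form $\Box^i\D^j$, then $\Lambda+\rho$ is tame. Otherwise it is wild.
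\end{theorem}

\begin{proof}
Sahlqvist axioms are canonical and elementary, by \cite{Sa75} for normal logics and by \cite{PSZ} for regular ones. If $\rho$ is not Sahlqvist, then $M$ contains $\Box\D$ and $N$ contains $\D\Box$. So Lemma \ref{lem:balanced} and Theorem \ref{thm:test} apply.
\end{proof}

\begin{remark}\label{rem:open}
For the logics of Theorems \ref{thm:class} and \ref{thm:balanced}, five properties coincide and can be read off the axiom: canonicity, strong completeness, determination by an elementary class, first-order definability of the frames, and first-order definability of the finite frames. We have not decided whether they coincide for all reduction principles with sides of different lengths, nor whether canonicity is decidable for such principles.
\end{remark}

\end{document}
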